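\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[Intrinsic volumes for given diameter and circumradius]{The least mean width, surface area, and volume for given diameter and circumradius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all values that the mean width, diameter, and circumradius of a convex body in $3$-space can take together. In every dimension, we find the least volume and the least surface area for given diameter and circumradius. The minimizers are simplices with at most one non-diametral edge, and they minimize all intrinsic volumes whenever the diameter and circumradius force the body to be full-dimensional.
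\end{abstract}
\maketitle

\section{Introduction}

For $n\ge2$, let $\K^n$ be the family of compact convex subsets of $\R^n$ with more than one point. For $K\in\K^n$ we write $D(K)$ for the \emph{diameter}, $R(K)$ for the \emph{circumradius} (the radius of the smallest ball containing $K$), and $b(K)$ for the \emph{mean width}. The \emph{intrinsic volumes} are denoted by $V_1(K),\dots,V_n(K)$. Thus $V_n$ is the volume, $2V_{n-1}$ is the surface area, and $V_1$ is proportional to $b$, with $V_1=2b$ in $\R^3$.

A list of inequalities between three functionals is a \emph{complete system} if its positive solutions are exactly the triples of values attained by convex bodies. Our first result is such a system for $(b,D,R)$ in $3$-space.

\begin{theorem}\label{thm:system}
Let $K\in\K^3$ have mean width $b$, diameter $D$, and circumradius $R$. Then
\begin{equation}\label{eq:known}
\sqrt{8/3}\,R\le D\le 2R,\qquad b\le D.
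\end{equation}
If $D\ge\sqrt3R$, then
\begin{equation}\label{eq:flat}
b\ge \frac D2+\frac{D}{4R}\sqrt{4R^2-D^2}.
\end{equation}
If $D<\sqrt3R$ and $x:=2\sqrt{(3R^2-D^2)/(4R^2-D^2)}$, then
\begin{equation}\label{eq:solid}
b\ge\frac{D}{4\pi}\left(x\arccos\frac{x^2-2}{4-x^2}+\arccos\frac{2x^2-3}{3}+4\arccos\frac{-x}{\sqrt{12-3x^2}}\right).
\end{equation}
The inequalities \eqref{eq:known}--\eqref{eq:solid} form a complete system.
\end{theorem}

The inequalities \eqref{eq:known} are classical. The content of the theorem lies in \eqref{eq:flat} and \eqref{eq:solid}, whose extremal bodies make sense in all dimensions. By Jung's theorem \cite{Jung} and $D\le 2R$, the number
\begin{equation}\label{eq:s}
s(K):=\frac{D(K)^2}{D(K)^2-2R(K)^2}
\end{equation}
lies in $[2,n+1]$ for $K\in\K^n$. Write $s(K)=m+\theta$ with an integer $m$ and $0<\theta\le1$. Consider the $m$-simplex in which one edge has length $D(K)\sqrt{2\theta/(1+\theta)}$ and all others have length $D(K)$. It has the same diameter and circumradius as $K$. Adopting the name used for tetrahedra in \cite{BGR}, we call it the \emph{isosceles simplex} of $K$. It is regular exactly when $s(K)$ is an integer.

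The search for complete systems goes back to Blaschke's question on the volume, surface area, and mean width in $\R^3$ \cite{Blaschke}, and to Santal\'o's study of triples of planar functionals \cite{Santalo}. The planar problems for the area or the perimeter together with $D$ and $R$ were solved by Hern\'andez Cifre \cite{HC}. In higher dimensions, complete systems for centrally symmetric bodies were obtained in \cite{HPSS}. Brandenberg, Gonz\'alez Merino, and Runge \cite{BGR} found the complete system for the inradius, $D$, and $R$ on all of $\K^3$, where isosceles tetrahedra minimize the inradius. For the mean width, Linhart \cite{Linhart} proved $V_1\ge2R$, and B\"or\"oczky and Hug \cite{BH} gave a stability version. Linhart's bound is attained only for $D=2R$.

We derive Theorem~\ref{thm:system} from the following result, which is not restricted to $3$-space.

\begin{theorem}\label{thm:main}
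Let $K\in\K^n$, let $T$ be its isosceles simplex, and let $1\le k\le n$. Then
\[
V_k(K)\ge V_k(T)
\]
in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $k\in\{n-1,n\}$;
\item $n\le3$;
\item $\dim T=n$, that is, $(n-1)D(K)^2<2nR(K)^2$;
\item $k=1$ and $T$ is regular.
\end{enumerate}
If moreover $k\le\dim T$, equality holds only when $K$ is congruent to $T$.
\end{theorem}

Case (i) extends both lower bounds of \cite{HC} to every dimension. For example, in the range (iii) the sharp bound for the volume reads
\[
V_n(K)\ge\frac{D^{n+1}\sqrt{2nR^2-(n-1)D^2}}{2^{n/2-1}\,n!\,\bigl(2(n-1)R^2-(n-2)D^2\bigr)},
\]
and outside that range the least volume is $0$. Linhart's inequality is the instance $s(K)=2$ of (iv). We expect that $V_k(K)\ge V_k(T)$ always holds, but we do not prove it beyond the four listed cases.

Section~\ref{sec:prelim} translates the problem into one about Gram matrices with non-negative entries. Section~\ref{sec:edge} treats simplices of the same dimension as $T$, by comparing how fast $V_k$ and $R$ change with an edge length. Section~\ref{sec:vertex} excludes simplices of larger dimension. There we use the scheme applied to the inradius of tetrahedra in \cite{BGR}: one vertex is moved to show that the non-diametral edges are disjoint, and the remaining simplices are compared directly. Both theorems are proved in Section~\ref{sec:proof}.

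\section{Definitions and auxiliary results}\label{sec:prelim}

We write $\one$ for the all-ones vector, $\preceq$ for the positive semidefinite order, and $\Phi$ for the standard normal distribution function. Standard facts on intrinsic volumes can be found in \cite{Schneider}. They are continuous, monotone, and independent of the ambient space. By Kubota's formula, $V_k(L)<V_k(K)$ if $L\subsetneq K$ and $\dim L\ge k$. If $g$ is a standard Gaussian vector, then
\begin{equation}\label{eq:gausswidth}
V_1(K)=\sqrt{2\pi}\;\E\max_{y\in K}\ip gy .
\end{equation}

We quote three results. The first is due to Scott \cite{Scott}.

\begin{proposition}\label{prop:scott}
Every $K\in\K^n$ is contained in a body of constant width $D(K)$ with circumradius $R(K)$.
\end{proposition}

The second combines Plackett's identity \cite{Plackett} and Slepian's inequality \cite{Slepian}.

\begin{proposition}\label{prop:plackett}
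Let $X$ be a non-degenerate centered Gaussian vector with unit variances and correlations $\rho_{ij}$, and let $t\in\R$. Then
\[
\frac{\partial}{\partial\rho_{ij}}\Prob(X\le t\one)=\frac{e^{-t^2/(1+\rho_{ij})}}{2\pi\sqrt{1-\rho_{ij}^2}}\;\Prob(X\le t\one\mid X_i=X_j=t).
\]
In particular, $\Prob(X\le t\one)$ does not decrease when correlations are increased.
\end{proposition}

The third is Ball's form of the Brascamp--Lieb inequality \cite{Ball}.

\begin{proposition}\label{prop:BL}
Let $y_i\in\R^N$ be unit vectors and $w_i>0$ with $\sum_iw_iy_iy_i^\top=I$. Then all integrable $h_i:\R\to[0,\infty)$ satisfy
\[
\int_{\R^N}\prod_ih_i(\ip x{y_i})^{w_i}\,dx\le\prod_i\Bigl(\int_\R h_i\Bigr)^{w_i}.
\]
\end{proposition}

We call a symmetric $N\times N$ matrix $C=(c_{ij})$ \emph{admissible} if it is positive semidefinite, has unit diagonal, and has non-negative entries. It is then the Gram matrix of unit vectors $y_1,\dots,y_N\in\R^N$, and we put $S_C:=\conv\{y_1,\dots,y_N\}$. Note that $|y_i-y_j|^2=2-2c_{ij}\le2$. A pair $i\neq j$ with $c_{ij}>0$ is a \emph{short edge}. For a non-empty index set $F$, the corresponding principal submatrix is $C_F$. We use the following quadratic program of Motzkin--Straus type \cite{MS}:
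\begin{equation}\label{eq:sC}
s(C):=\max_{u\ge0}\bigl(2\cdot\one^\top u-u^\top Cu\bigr)=\dist(0,S_C)^{-2}.
\end{equation}
The second equality follows by optimizing along rays. The function $s(C)$ is continuous and non-increasing in every entry, so $s(C)\le s(I)=N$.

An admissible $C$ is \emph{well-centered} if it is invertible and $w:=C^{-1}\one$ has positive entries. In that case
\[
s(C)=\one^\top C^{-1}\one=\sum_iw_i,\qquad 0<w_i\le1,
\]
and we write $W:=\diag(w)$. The point $o:=s(C)^{-1}\sum_iw_iy_i$ lies in the relative interior of the simplex $S_C$ and satisfies $\ip o{y_i}=1/s(C)$ for all $i$. Hence it is the circumcenter, and $R(S_C)^2=1-1/s(C)$.

\begin{lemma}\label{lem:gram}\leavevmode
\begin{enumerate}[\rm(a)]
\item Every $K\in\K^n$ with $D(K)=\sqrt2$ contains a congruent copy of $S_C$ for some well-centered $C$ of order at most $n+1$ with $s(C)=s(K)$.
\item Every admissible $C$ has a well-centered principal submatrix $C_F$ with $s(C_F)=s(C)$.
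\item If $C$ is admissible of order $N$ and $s(C)>N-1$, then every $C_F$ is well-centered and $0\le |F|-s(C_F)\le N-s(C)$.
\item If $C$ is well-centered of order $N$, then $C\preceq W^{-1}$ and
\[
\det C\ge\det(WC)\ge 1-(N-s(C)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the circumcenter of $K$ be $0$, and put $s=s(K)$, so that $R(K)^2=1-1/s$. The circumcenter lies in the convex hull of the points of $K$ on the circumsphere. By Carath\'eodory's theorem, $0=\sum\lambda_ip_i$ is a convex combination, with all $\lambda_i>0$, of affinely independent such points. The vectors $y_i=(p_i,s^{-1/2})$ are linearly independent unit vectors. Their Gram matrix has entries $1-|p_i-p_j|^2/2\ge0$ and maps $s\lambda$ to $\one$.

(b) Let $z\ne0$ be the point of $S_C$ nearest to $0$. Write it as a convex combination $\sum_{i\in F}\lambda_iy_i$ of affinely independent points, with all $\lambda_i>0$. Since $\ip z{y_i}\ge|z|^2$ for all $i$, equality holds for $i\in F$. So these $y_i$ are linearly independent and $C_F\lambda=|z|^2\one$.

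(c) For $u\ge0$ we have $u^\top Cu\ge u_F^\top C_Fu_F+\sum_{l\notin F}u_l^2$. Hence $s(C)\le s(C_F)+N-|F|$. In particular $s(C_F)>|F|-1$, so the submatrix of $C_F$ provided by (b) is $C_F$ itself.

(d) From $2x_ix_j\le x_i^2w_j/w_i+x_j^2w_i/w_j$ and $c_{ij}\ge0$ we get
\[
x^\top Cx\le\sum_{i,j}c_{ij}w_j\frac{x_i^2}{w_i}=\sum_i\frac{x_i^2}{w_i}.
\]
Thus the eigenvalues $\mu_i$ of $W^{1/2}CW^{1/2}$ lie in $(0,1]$. Their sum is $s(C)$, and $\prod\mu_i\ge1-\sum(1-\mu_i)$.
\end{proof}

Let $C$ be invertible and $|F|=k+1$. The face of $S_C$ indexed by $F$ has $k$-volume $\sqrt{\Delta_F}/k!$, where
\[
\Delta_F:=\det C_F\cdot\one^\top C_F^{-1}\one .
\]
If $\gamma_F$ denotes its normalized external angle, then $k!\,V_k(S_C)=\sum_{|F|=k+1}\gamma_F\sqrt{\Delta_F}$. When this sum is differentiated, the angles may be treated as constants. This is one of the higher Schl\"afli formulas (cf.~\cite{SS}), and we include the short argument.

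\begin{lemma}\label{lem:schlaefli}
For $k\ge1$ and any variation of a positive definite $C$,
\[
k!\,dV_k(S_C)=\sum_{|F|=k+1}\gamma_F\,d\sqrt{\Delta_F}.
\]
\end{lemma}

\begin{proof}
For $l\notin F$, let $q_l$ be $y_l$ minus its projection onto the affine hull of the face $F$. Then $\gamma_F=\Prob(\ip g{q_l}\le0\text{ for all }l\notin F)$. The angle between $q_l$ and $q_{l'}$ is the dihedral angle $\delta_{F,H}$ of the face $H=F\cup\{l,l'\}$ at $F$. Proposition~\ref{prop:plackett} gives $d\gamma_F=-\frac1{2\pi}\sum_H\gamma_H\,d\delta_{F,H}$. Therefore
\[
\sum_F\sqrt{\Delta_F}\,d\gamma_F=-\frac1{2\pi}\sum_{|H|=k+3}\gamma_H\sum_{F\subset H}\sqrt{\Delta_F}\,d\delta_{F,H}.
\]
Each inner sum vanishes by the classical Schl\"afli formula for the Euclidean simplex $H$ (see \cite{RS}).
\end{proof}

Finally, let $s=m+\theta\ge2$ with an integer $m$ and $0<\theta\le1$, and put
\[
a:=\frac{1-\theta}{1+\theta},\qquad \varphi(\theta):=\frac{2\sqrt\theta}{1+\theta}=\sqrt{1-a^2},\qquad
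C_s:=\begin{pmatrix}1&a\\a&1\end{pmatrix}\oplus I_{m-1}.
\]
The matrix $C_s$ is well-centered, with $w=(\frac{1+\theta}2,\frac{1+\theta}2,1,\dots,1)$ and $s(C_s)=s$. So $T_s:=S_{C_s}$ is the isosceles simplex of every $K$ with $D(K)=\sqrt2$ and $s(K)=s$. The function
\[
f_k(s):=V_k(T_s)
\]
is continuous on $[2,\infty)$ and vanishes for $s\le k$. For $k=m$ we have
\begin{equation}\label{eq:top}
m!\,f_m(s)=\varphi(\theta)\sqrt s .
\end{equation}

\section{The dependence of the intrinsic volumes on one edge}\label{sec:edge}

Throughout this section, $C$ is an admissible matrix of order $m+1$ with $s:=s(C)=m+\theta\ge2$ and $0<\theta\le1$, and $a=(1-\theta)/(1+\theta)$. By Lemma~\ref{lem:gram}(c), all principal submatrices of $C$ are well-centered. We will repeatedly use that the non-negative numbers $1-w_l$ add up to $1-\theta$.

\begin{lemma}\label{lem:algebra}
We have $C\succeq(1-a)I$. Moreover, for $i\ne j$,
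\begin{equation}\label{eq:det}
w_iw_j\det(WC)\ge\frac{\theta(1+\theta)^2}{4},
\end{equation}
and this inequality is strict if $C$ has a short edge other than $\{i,j\}$.
\end{lemma}

\begin{proof}
Let $\rho$ be the spectral radius of $A:=C-I$. For the first claim we show $\rho\le a$, and we may assume $\rho>0$. By the Perron--Frobenius theorem there is $x\ge0$ with $Ax=\rho x$ and, say, $x_1=\max_lx_l=1$. All entries of $A$ are at most $\rho$. Hence $\rho=(Ax)_1\le\rho\sum_{l\ne1}x_l$, that is, $\one^\top x\ge2$. Also $\one^\top x=w^\top Cx=(1+\rho)w^\top x$. It follows that
\[
\frac{2\rho}{1+\rho}\le\frac{\rho}{1+\rho}\one^\top x=(\one-w)^\top x\le1-\theta=\frac{2a}{1+a}.
\]

For \eqref{eq:det}, assume $w_i\le w_j$.

\emph{Case 1: $w_i\ge(1+\theta)/2$.} Lemma~\ref{lem:gram}(d) gives $\det(WC)\ge\theta$, and \eqref{eq:det} follows. Equality requires $w_i=w_j=(1+\theta)/2$. Then $w_l=1$ for all other $l$, and $(Cw)_l=1$ shows that no such $l$ lies on a short edge.

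\emph{Case 2: $w_i<(1+\theta)/2$.} Let $C'$ arise from $C$ by deleting row and column $i$, and put $\varepsilon:=m-s(C')$. By Lemma~\ref{lem:gram}(c) and (d), $0\le\varepsilon\le1-\theta$ and $\det C'\ge1-\varepsilon$. Block inversion gives $s(C)-s(C')=w_i^2/(C^{-1})_{ii}=w_i^2\det C/\det C'$. Thus
\[
w_i^2\det C\ge(\theta+\varepsilon)(1-\varepsilon)\ge\theta .
\]
Furthermore,
\[
w_j\ge\prod_{l\ne i}w_l\ge1-\sum_{l\ne i}(1-w_l)=1+\theta-w_i>\frac{1+\theta}2 .
\]
Since $w_iw_j\det(WC)=w_j\cdot w_i^2\det C\cdot\prod_{l\ne i}w_l$, inequality \eqref{eq:det} holds strictly.
\end{proof}

Let $\partial_{ij}$ be the derivative with respect to the common value $c_{ij}=c_{ji}$. From $s(C)=\one^\top C^{-1}\one$ we obtain
\begin{equation}\label{eq:ds}
\partial_{ij}s(C)=-2w_iw_j .
\end{equation}
The next lemma says that, per unit of $s$, shortening an edge of $S_C$ never reduces $V_k$ faster than shortening the short edge of $T_s$ does.

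\begin{lemma}\label{lem:derivative}
Let $\theta<1$ and $1\le k\le m$. Then $f_k'(s)>0$, and for $i\ne j$,
\[
-\partial_{ij}V_k(S_C)\le2w_iw_jf_k'(s).
\]
The inequality is strict if $C$ has a short edge other than $\{i,j\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:schlaefli},
\begin{equation}\label{eq:sum}
-\partial_{ij}V_k(S_C)=\frac1{k!}\sum_{\substack{|F|=k+1\\ i,j\in F}}\frac{\gamma_F}{\sqrt{\Delta_F}}\,Q_F,\qquad Q_F:=-\tfrac12\partial_{ij}\Delta_F .
\end{equation}
We fix one of the $\binom{m-1}{k-1}$ sets $F$ and bound the two factors separately.

\emph{Step 1: we show that}
\begin{equation}\label{eq:Q}
Q_F\le1+(k-1)a .
\end{equation}
For $k=1$ we have $\Delta_F=2-2c_{ij}$ and $Q_F=1$. For $k\ge2$, let $G:=F\setminus\{i,j\}$. Let $q_i$ and $q_j$ be $y_i$ and $y_j$ minus their projections onto the affine hull of the face $G$. Then
\begin{equation}\label{eq:hinge}
\Delta_F=\Delta_G\bigl(|q_i|^2|q_j|^2-\ip{q_i}{q_j}^2\bigr).
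\end{equation}
When $c_{ij}$ varies, only $\ip{q_i}{q_j}$ changes on the right, and it changes at unit rate. So $Q_F=\Delta_G\ip{q_i}{q_j}$.

Let $z$ be the point of the face $G$ nearest to $0$. Then $|z|^2=1/s(C_G)$ and $\ip z{y_i}\ge0$. Hence $|q_i|^2\le|y_i-z|^2\le1+1/s(C_G)$, and the same bound holds for $q_j$. The vector $q_i-q_j$ is a linear combination of the $y_l$ in which $y_i$ and $y_j$ have coefficients $1$ and $-1$. Lemma~\ref{lem:algebra} therefore gives $|q_i-q_j|^2\ge2(1-a)$. Altogether, $\ip{q_i}{q_j}\le a+1/s(C_G)$. By Hadamard's inequality, $\Delta_G\le s(C_G)\le k-1$, and \eqref{eq:Q} follows.

\emph{Step 2: the external angle.} Let $Z_0,Z_1,\dots$ be independent standard normal variables, and put
\[
\gamma_*:=\Prob\bigl(Z_l\le Z_0/\sqrt{k+\theta}\ \text{ for }l=1,\dots,m-k\bigr).
\]
We claim that
\begin{equation}\label{eq:angle}
\frac{\gamma_F}{\sqrt{\Delta_F}}\le\frac{\gamma_*}{\sqrt{k+\theta}}\sqrt{\frac{w_iw_j}{\det(WC)}} .
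\end{equation}
Describe $x\in\R^{m+1}$ by the coordinates $\zeta_l=\ip x{y_l}$, so that $|x|^2=\zeta^\top C^{-1}\zeta$. The normal cone of $F$ becomes
\[
\Omega=\{\zeta:\ \zeta_l=t\text{ for }l\in F,\ \ \zeta_l=u_l\le t\text{ for }l\notin F\}.
\]
The integral of $\exp(-\frac12\zeta^\top C^{-1}\zeta)$ over all $(t,u)\in\R^{m-k+1}$ equals $c\sqrt{\det C/\Delta_F}$, where $c=(2\pi)^{(m-k+1)/2}$, as one sees by integrating over $u$ first. The angle $\gamma_F$ is the fraction of this integral contributed by $\Omega$. By Lemma~\ref{lem:gram}(d), $C^{-1}\succeq W$. With $\omega:=\sum_{l\in F}w_l$, this yields
\[
\gamma_F\sqrt{\frac{\det C}{\Delta_F}}\le\frac1c\int_\Omega\exp\Bigl(-\frac12\omega t^2-\frac12\sum_{l\notin F}w_lu_l^2\Bigr)dt\,du
=\frac{\Prob(X\le0)}{\sqrt{\omega\prod_{l\notin F}w_l}},
\]
where $X_l:=Z_l/\sqrt{w_l}-Z_0/\sqrt\omega$ for $l\notin F$. We have $\omega\ge s-(m-k)=k+\theta$. So the correlation of $X_l$ and $X_{l'}$ for $l\neq l'$ is
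\[
\sqrt{\frac{w_l}{w_l+\omega}\cdot\frac{w_{l'}}{w_{l'}+\omega}}\le\frac1{1+k+\theta}.
\]
The right-hand side is the correlation of the variables $Z_l-Z_0/\sqrt{k+\theta}$ that define $\gamma_*$. Proposition~\ref{prop:plackett} gives $\Prob(X\le0)\le\gamma_*$. Since $\det C\prod_{l\notin F}w_l\ge\det(WC)/(w_iw_j)$, we arrive at \eqref{eq:angle}.

\emph{Step 3: conclusion.} Insert \eqref{eq:Q} and \eqref{eq:angle} into \eqref{eq:sum}, and then use \eqref{eq:det}. With
\[
M:=\binom{m-1}{k-1}\frac{(1+(k-1)a)\,\gamma_*}{k!\,\sqrt{k+\theta}}>0
\]
we obtain
\begin{equation}\label{eq:chain}
-\partial_{ij}V_k(S_C)\le\frac{w_iw_jM}{\sqrt{w_iw_j\det(WC)}}\le\frac{2w_iw_jM}{(1+\theta)\sqrt\theta}.
\end{equation}
Now take $C=C_s$ and $\{i,j\}=\{1,2\}$. Then $\Delta_F=(k-1)(1-a^2)+2(1-a)$, so \eqref{eq:Q} is an equality. We also have $\gamma_F=\gamma_*$, $\Delta_F=(1-a^2)(k+\theta)$, and $\det(WC)=w_1w_2(1-a^2)=\theta$. Hence \eqref{eq:angle} and \eqref{eq:det} are equalities, and so are both inequalities in \eqref{eq:chain}. By \eqref{eq:ds} this means that $f_k'(s)=M/((1+\theta)\sqrt\theta)$. The statement on strictness comes from Lemma~\ref{lem:algebra}.
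\end{proof}

In particular, $f_k$ is strictly increasing on $[\max\{2,k\},\infty)$.

\begin{corollary}\label{cor:minimal}
For $1\le k\le m$ we have $V_k(S_C)\ge f_k(s(C))$, with equality only if $S_C$ is congruent to $T_s$.
\end{corollary}

\begin{proof}
If $C$ has at most one short edge, then $C=C_s$ up to a permutation of the indices. Otherwise, put $C(\tau):=(1-\tau)I+\tau C$. For $0<\tau\le1$ this matrix is admissible, has the same short edges as $C$, and satisfies $s\le s(C(\tau))<m+1$. Let $w(\tau):=C(\tau)^{-1}\one$ and
\[
h(\tau):=V_k(S_{C(\tau)})-f_k(s(C(\tau))).
\]
By \eqref{eq:ds} and Lemma~\ref{lem:derivative},
\[
h'(\tau)=\sum_{i<j}c_{ij}\Bigl(\partial_{ij}V_k(S_{C(\tau)})+2w_i(\tau)w_j(\tau)f_k'(s(C(\tau)))\Bigr)>0 .
\]
As $h$ is continuous on $[0,1]$ and $h(0)=0$, we get $h(1)>0$.
\end{proof}

\section{Concavity under the motion of one vertex}\label{sec:vertex}

We turn to simplices with more vertices than $T_s$. In this section $k\ge1$ and
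\begin{equation}\label{eq:cases}
k=N-2\qquad\text{or}\qquad(k,N)=(1,4).
\end{equation}

\begin{lemma}\label{lem:concave}
Let $C$ be well-centered of order $N$. Let $C(t)$ arise from $C$ by replacing $c_{12}=c_{21}$ with $c_{12}+tw_3$ and $c_{13}=c_{31}$ with $c_{13}-tw_2$. Then $V_k(S_{C(t)})$ has a negative second derivative at $t=0$.
\end{lemma}

\begin{proof}
\emph{Case 1: $k=N-2$.} Here $2\,k!\,V_k=\sum_F\sqrt{\Delta_F}$, summed over the facets. The facet avoiding vertex $1$ does not depend on $t$. If $1\in F$, the formula for base times height gives
\[
\Delta_F=\Delta_{F\setminus\{1\}}\cdot\min\{x^\top C(t)_F\,x:\ x_1=1,\ \one^\top x=0\}.
\]
This is concave in $t$, and hence so is $\sqrt{\Delta_F}$. For the facet avoiding vertex $3$, the function $\Delta_F$ is a non-constant concave polynomial of degree at most two, by \eqref{eq:hinge} or, if $k=1$, because $\Delta_F=2-2(c_{12}+tw_3)$. Its square root has a negative second derivative.

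\emph{Case 2: $(k,N)=(1,4)$.} Realize the tetrahedra in $\R^3$ with fixed vertices $p_2,p_3,p_4$ and a moving vertex $p_1(t)$, where $p_1(0)=0$ and $p_1'(0)=v$. Below, primes denote derivatives at $t=0$. Let $\ell_j:=|p_j-p_1|$, let $u_j:=p_j/|p_j|$, and let $\psi_j$ be the angle between the outer normals of the two facets containing $[p_1,p_j]$.

Differentiating $\ell_j^2=2-2c_{1j}$ gives $\ip{p_j}v=c_{1j}'$. Since $\sum_{j\ge2}w_jc_{1j}'=0$, the circumcenter $o=s(C)^{-1}\sum_{j\ge2}w_jp_j$ satisfies
\begin{equation}\label{eq:tangent}
\ip ov=0 .
\end{equation}
By Lemma~\ref{lem:schlaefli},
\[
2\pi V_1''=\sum_{j\ge2}\psi_j\ell_j''+\sum_{j\ge2}\psi_j'\ell_j' .
\]
The first sum is negative, because the $\ell_j^2$ are affine in $t$ and two of them are not constant. It remains to show that the second sum is not positive.

Let $F=\{1,j,l\}$ be a facet with outer unit normal $n_F$ and angle $\alpha_F$ at $p_1$. Within the plane of $F$, the outer unit normal of its edge $[p_1,p_j]$ is
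\[
\nu_{F,j}=\frac{\cos\alpha_F\,u_j-u_l}{\sin\alpha_F}.
\]
The other facet at this edge has outer normal $\cos\psi_j\,n_F+\sin\psi_j\,\nu_{F,j}$. Differentiating the inner product of the two normals gives $\psi_j'=-\sum_{F\ni1,j}\ip{n_F'}{\nu_{F,j}}$. Differentiating $\ip{n_F}{p_j-p_1}=0$ gives $\ip{n_F'}{u_j}=\ip{n_F}v/\ell_j$, and likewise for $l$. As $\ell_j'=-\ip{u_j}v$, we find
\[
\sum_{j\ge2}\psi_j'\ell_j'=\sum_{F\ni1}\ip{n_F}v\,\ip{X_F}v,
\]
where
\[
X_F:=\frac{(\ell_l\cos\alpha_F-\ell_j)\,u_j+(\ell_j\cos\alpha_F-\ell_l)\,u_l}{\ell_j\ell_l\sin\alpha_F}.
\]
Let $o_F$ be the center of the circle through the vertices of $F$. It is determined within the plane of $F$ by $\ip{o_F}{u_j}=\ell_j/2$ and $\ip{o_F}{u_l}=\ell_l/2$. Since $\ip{X_F}{u_j}=-\sin\alpha_F/\ell_l$ and $\ip{X_F}{u_l}=-\sin\alpha_F/\ell_j$, we have
\[
X_F=-\frac{2\sin\alpha_F}{\ell_j\ell_l}\,o_F .
\]
The point $o$ is interior to the tetrahedron, so $o_F=o+d_Fn_F$ with $d_F>0$. Now \eqref{eq:tangent} yields
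\[
\sum_{j\ge2}\psi_j'\ell_j'=-\sum_{F=\{1,j,l\}}\frac{2d_F\sin\alpha_F}{\ell_j\ell_l}\ip{n_F}v^2\le0 .\qedhere
\]
\end{proof}

The simplices that admit no such motion are handled by the next lemma. Its proof is a computation, which we defer to the appendix.

\begin{lemma}\label{lem:matching}
Let $C$ be well-centered of order $N$ with $s(C)\ge2$ and $k<s(C)\le N-1$. If the short edges of $C$ are pairwise disjoint, then $V_k(S_C)>f_k(s(C))$.
\end{lemma}

\begin{corollary}\label{cor:more}
Let $C$ be well-centered of order $N$ with $s(C)\ge2$ and $k<s(C)\le N-1$. Then $V_k(S_C)>f_k(s(C))$.
\end{corollary}

\begin{proof}
Put $s:=s(C)$. The admissible matrices $B$ of order $N$ with $s(B)\ge s$ form a compact set. Let $B=(b_{ij})$ be any minimizer of $V_k(S_B)$ on this set. Listing the vertices of $T_s$ with repetitions shows that $V_k(S_B)\le f_k(s)$.

Suppose that $B$ is well-centered, and let $w=B^{-1}\one$. If $s(B)>N-1$, Corollary~\ref{cor:minimal} gives $V_k(S_B)\ge f_k(s(B))>f_k(s)$, which is impossible. So $s(B)\le N-1$, and by Lemma~\ref{lem:matching} two short edges meet, say $b_{12},b_{13}>0$. For small $|t|$, the matrices $B(t)$ of Lemma~\ref{lem:concave} are admissible. They satisfy $w^\top B(t)w=w^\top Bw$, so $s(B(t))\ge s(B)$ by \eqref{eq:sC}. Lemma~\ref{lem:concave} now contradicts the minimality of $B$.

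Hence no minimizer is well-centered. In particular, $V_k(S_C)>V_k(S_B)$. By Lemma~\ref{lem:gram}(b), $B$ has a well-centered principal submatrix $B_F$ with $|F|\le N-1$ and $s(B_F)\ge s$. We claim that $V_k(S_{B_F})\ge f_k(s(B_F))$. If $s(B_F)>|F|-1$, this is Corollary~\ref{cor:minimal}. That condition always holds for $k=N-2$, because $s>k$. For $(k,N)=(1,4)$ it can fail only if $|F|=3$ and $s(B_F)=2$, and then we apply the case $k=N-2$ of the present corollary to $B_F$. Thus
\[
V_k(S_C)>V_k(S_B)\ge V_k(S_{B_F})\ge f_k(s).\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

Case (iv) of Theorem~\ref{thm:main} needs one more estimate, valid for any number of vertices. The Brascamp--Lieb inequality was applied to extremal problems for the mean width in a similar way by Schmuckenschl\"ager \cite{Schm}.

\begin{lemma}\label{lem:regular}
If $C$ is well-centered and $s=s(C)\ge2$ is an integer, then $V_1(S_C)\ge f_1(s)$, with equality only if $S_C$ is congruent to $T_s$.
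\end{lemma}

\begin{proof}
Let $N$ be the order of $C$. The matrices $\sum_iw_iy_iy_i^\top$ and $W^{1/2}CW^{1/2}$ have the same eigenvalues, and these are at most $1$ by Lemma~\ref{lem:gram}(d). So we can add further weighted unit vectors to reach the identity matrix. Apply Proposition~\ref{prop:BL} with $h_i=\Phi'\cdot1_{(-\infty,t]}$ for $i\le N$ and $h_i=\Phi'$ for the added vectors. This gives
\begin{equation}\label{eq:BL}
\Prob\Bigl(\max_{i\le N}\ip g{y_i}\le t\Bigr)\le\Phi(t)^s\qquad\text{for all }t\in\R .
\end{equation}
The right-hand side is the corresponding distribution function for $C_s=I_s$. The inequality now follows from \eqref{eq:gausswidth}.

In the case of equality, \eqref{eq:BL} is an identity. All $c_{ij}$ with $i\ne j$ are less than $1$, so as $t\to\infty$ the left-hand side is $1-(N+o(1))(1-\Phi(t))$. Hence $N=s$, which forces $w=\one$ and $C=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
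Scale $K$ so that $D(K)=\sqrt2$, and write $s=s(K)=m+\theta$. Then $T=T_s$. If $k>m$, then $V_k(T)=0$, so assume $k\le m$. By Lemma~\ref{lem:gram}(a), $K$ contains a copy of $S_C$, where $C$ is well-centered of order $N$, $s(C)=s$, and $m+1\le N\le n+1$.

If $N=m+1$, which is automatic in case (iii), we apply Corollary~\ref{cor:minimal}. Let $N\ge m+2$, so that $k<s\le N-1$. In case (i) we must have $k=m=n-1$ and $N=k+2$. In case (ii) we have $k+2\le N\le4$. So \eqref{eq:cases} holds in both cases, and Corollary~\ref{cor:more} applies. In case (iv) we use Lemma~\ref{lem:regular}.

In every case $V_k(K)\ge V_k(S_C)\ge V_k(T)$. Equality in the second inequality implies that $S_C$ is congruent to $T$. Since $\dim S_C\ge k$, equality in the first implies that $K$ coincides with the copy of $S_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
The first inequality in \eqref{eq:known} is Jung's, and the other two follow from the definitions. By Theorem~\ref{thm:main}(ii), $b\ge b(T)$, so we compute $b(T)$. Let $xD$ be the length of the exceptional edge of $T$, so that $x^2=2\theta/(1+\theta)$.

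If $D=2R$, then $T$ is a segment and $b(T)=D/2$. If $\sqrt3R\le D<2R$, then $m=2$, and \eqref{eq:s} gives $x=\sqrt{4R^2-D^2}/R$. The mean width in $\R^3$ of a triangle is a quarter of its perimeter. This proves \eqref{eq:flat}.

If $D<\sqrt3R$, then $m=3$, and \eqref{eq:s} gives the value of $x$ stated in the theorem. The dihedral angles of $T$ have cosines
\[
\frac{2-x^2}{4-x^2},\qquad 1-\frac{2x^2}3,\qquad\frac{x}{\sqrt{12-3x^2}}
\]
at the exceptional edge, at the opposite edge, and at each of the other four edges, respectively. Since $4\pi b(T)$ is the sum over the edges of length times exterior angle, we obtain \eqref{eq:solid}.

For completeness, let $(b,D,R)$ be positive numbers satisfying \eqref{eq:known}--\eqref{eq:solid}. Then $D^2/(D^2-2R^2)\in[2,4]$, so there is an isosceles simplex $T\subset\R^3$ with diameter $D$ and circumradius $R$, and $b(T)\le b\le D$. By Proposition~\ref{prop:scott}, $T$ lies in a body $L$ of constant width $D$ and circumradius $R$. For $0\le\lambda\le1$, the body $(1-\lambda)T+\lambda L$ lies between $T$ and $L$, so it has diameter $D$ and circumradius $R$. Its mean width is $(1-\lambda)b(T)+\lambda D$, which equals $b$ for a suitable $\lambda$.
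\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Up to a permutation, $C$ is the direct sum of an identity matrix and $p$ blocks of order two. Write their off-diagonal entries as $(1-\theta_e)/(1+\theta_e)$ with $0<\theta_e<1$, for $e=1,\dots,p$. Then
\[
s:=s(C)=N-\sum_e(1-\theta_e),
\]
and $s\le N-1$ implies $p\ge2$.

\emph{Case 1: $k=N-2$.} Here $s=k+\theta$ with $\theta=2-\sum_e(1-\theta_e)\in(0,1]$. Put
\[
\pi_e:=\prod_{e'\ne e}\theta_{e'},\qquad\Pi:=\prod_e\theta_e .
\]
We first show that $\sum_e\pi_e\ge\theta$. Take independent events with probabilities $1-\theta_e$, and let $X$ be the number of them that occur. Then $\sum_e\pi_e$ is the expected number of indices $e$ such that no event other than the $e$-th occurs. This number is $p$ if $X=0$, it is $1$ if $X=1$, and it is $0$ otherwise. So it is at least $2-X$, and $\E(2-X)=\theta$.

Consequently, $\eta:=\max\{\theta,\pi_1,\dots,\pi_p\}$ satisfies $\theta\le\eta\le1$ and $\eta\le\sum_e\pi_e$. Since $s\ge2$, we have $(s-\theta_e)\pi_e>\theta_e\pi_e=\Pi$. Expanding the square gives
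\[
\Bigl(\sum_e\sqrt{(s-\theta_e)\pi_e}\Bigr)^2>s\sum_e\pi_e-p\,\Pi+p(p-1)\Pi\ge s\eta .
\]
Each of the two facets that omit a vertex of the $e$-th short edge has $\sqrt{\Delta_F}=\sqrt{s-\theta_e}\prod_{e'\ne e}\varphi(\theta_{e'})$. On $(0,1]$, the function $\varphi$ is increasing. It also satisfies $\varphi(x)\varphi(y)\ge\varphi(xy)$ there, as this is equivalent to $(1-x)(1-y)\ge0$. Keeping only these $2p$ facets, we obtain
\begin{align*}
k!\,V_k(S_C)&\ge\sum_e\sqrt{s-\theta_e}\,\varphi(\pi_e)\ge\frac2{1+\eta}\sum_e\sqrt{(s-\theta_e)\pi_e}\\
&>\varphi(\eta)\sqrt s\ge\varphi(\theta)\sqrt s .
\end{align*}
By \eqref{eq:top}, the last expression is $k!\,f_k(s)$.

\emph{Case 2: $(k,N)=(1,4)$.} Now $p=2$ and $s=2+\theta_1+\theta_2\le3$. Fix $t\in\R$. For $\vartheta\ge0$, let $P(\vartheta)$ be the probability that two jointly Gaussian standard variables with correlation $(1-\vartheta)/(1+\vartheta)$ are both at most $t$. The function $P$ is continuous, and $P(0)=\Phi(t)$. By Proposition~\ref{prop:plackett},
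\[
-P'(\vartheta)=\frac{e^{-(1+\vartheta)t^2/2}}{2\pi(1+\vartheta)\sqrt\vartheta}\qquad(\vartheta>0),
\]
which is log-convex. Sums and integrals of log-convex functions are log-convex, so
\[
P(\vartheta)=P(\infty)+\int_0^\infty\bigl(-P'(\vartheta+u)\bigr)\,du
\]
is log-convex as well. Moreover, $\log P$ is not affine on $[0,\theta_1+\theta_2]$, since its derivative is unbounded near $0$. Hence
\[
P(\theta_1)P(\theta_2)<P(0)P(\theta_1+\theta_2).
\]
The left-hand side is $\Prob(\max_i\ip g{y_i}\le t)$ for $S_C$, and the right-hand side is the same probability for $T_s$. As $t$ was arbitrary, \eqref{eq:gausswidth} gives $V_1(S_C)>f_1(s)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} K.~Ball, \emph{Volumes of sections of cubes and related problems}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1376, Springer, 1989, 251--260.

\bibitem{Blaschke} W.~Blaschke, \emph{Eine Frage \"uber konvexe K\"orper}, Jahresber. Deutsch. Math.-Verein. 25 (1916), 121--125.

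\bibitem{BH} K.~J.~B\"or\"oczky and D.~Hug, \emph{A reverse Minkowski-type inequality}, Proc. Amer. Math. Soc. 148 (2020); arXiv:1909.00782.

\bibitem{BGR} R.~Brandenberg, B.~Gonz\'alez Merino, and M.~Runge, \emph{A complete system of inequalities for the diameter, in-, and circumradius in the $3$-dimensional Euclidean space}, arXiv:2509.05028 (2025).

\bibitem{HC} M.~A.~Hern\'andez Cifre, \emph{Optimizing the perimeter and the area of convex sets with fixed diameter and circumradius}, Arch. Math. 79 (2002), 147--157.

\bibitem{HPSS} M.~A.~Hern\'andez Cifre, J.~A.~Pastor, G.~Salinas, and S.~Segura Gomis, \emph{Complete systems of inequalities for centrally symmetric convex sets in the $n$-dimensional space}, Arch. Inequal. Appl. 1 (2003).

\bibitem{Jung} H.~Jung, \emph{\"Uber die kleinste Kugel, die eine r\"aumliche Figur einschliesst}, J. Reine Angew. Math. 123 (1901), 241--257.

\bibitem{Linhart} J.~Linhart, \emph{Kantenl\"angensumme, mittlere Breite und Umkugelradius konvexer K\"orper}, Arch. Math. 29 (1977), 558--560.

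\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus, \emph{Maxima for graphs and a new proof of a theorem of Tur\'an}, Canad. J. Math. 17 (1965), 533--540.

\bibitem{Plackett} R.~L.~Plackett, \emph{A reduction formula for normal multivariate integrals}, Biometrika 41 (1954), 351--360.

\bibitem{RS} I.~Rivin and J.-M.~Schlenker, \emph{On the Schl\"afli differential formula}, arXiv:math/0001176 (2000).

\bibitem{Santalo} L.~A.~Santal\'o, \emph{Sobre los sistemas completos de desigualdades entre tres elementos de una figura convexa plana}, Math. Notae 17 (1961), 82--104.

\bibitem{SS} J.-M.~Schlenker and R.~Souam, \emph{Higher Schl\"afli formulas and applications}, Compositio Math. 135 (2003), 1--24.

\bibitem{Schm} M.~Schmuckenschl\"ager, \emph{An extremal property of the regular simplex}, in: Convex Geometric Analysis, MSRI Publ. 34, Cambridge Univ. Press, 1999, 199--202.

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.

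\bibitem{Scott} P.~R.~Scott, \emph{Sets of constant width and inequalities}, Quart. J. Math. Oxford 32 (1981), 345--348.

\bibitem{Slepian} D.~Slepian, \emph{The one-sided barrier problem for Gaussian noise}, Bell System Tech. J. 41 (1962), 463--501.

\end{thebibliography}

\end{document}
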